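\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{$\mathrm{(\roman{enumi})}$}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\im}{Im}

\title{Square pegs on Jordan curves \\ with spiral singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
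We solve the square peg problem for Jordan curves that are Liouville regular (for instance, locally rectifiable) outside a finite set and that meet the circle of radius $r$ about each exceptional point in $O(r^{-\alpha})$ points, for some $\alpha<2$.
The branches at an exceptional point may be arbitrary continuous graphs in polar coordinates, so they may wind arbitrarily fast, reverse direction infinitely often, and sweep out infinite area.
The proof combines the two gradings of a spectral square with a winding estimate for arcs that inscribe no square.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we prove the existence of inscribed squares for a class of Jordan curves along which the Liouville form need not be integrable.
We recall the problem in Subsection~\ref{subsec:peg} and state our results in Subsection~\ref{subsec:main}.

\subsection{The square peg problem}\label{subsec:peg}

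A subset of the plane $\bC$ \emph{inscribes a square} if it contains the four vertices of a square of positive size.
Toeplitz~\cite{Toe} asked in 1911 whether every Jordan curve does.
Smooth curves do, but squares on smooth approximations of a continuous curve may shrink to a point.
See~\cite{Mat} for the history.

Symplectic methods prevent this by controlling the integral of $\lambda=\frac12\im(\bar z\,dz)$ along the curve.

\begin{definition}[{\cite{AI24,AI26}}]
A Jordan arc or Jordan curve $\gamma$ is \emph{Liouville regular} if it is a uniform limit of smooth embeddings $\gamma_n$ such that the functions $t\mapsto\int_{t_0}^t\gamma_n^*\lambda$ converge uniformly on compact parameter intervals.
One calls $(\gamma_n)_n$ an \emph{approximating sequence}.
\end{definition}

Asano--Ike~\cite{AI24}, and independently Guillermou (see~\cite{AI26}), proved that a Liouville regular Jordan curve inscribes rectangles of every shape.
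This covers rectifiable curves, locally monotone curves, quasicircles, and curves of finite $p$-variation with $p<2$ \cite{AI24,AI26,LP}.
However, one spiral point of infinite area is enough to destroy Liouville regularity~\cite{AI26}.
Curves with finitely many singular points were studied by Hugelmeyer~\cite{Hug23}, whose existence result for them is conditional on a conjecture about spirals.

\subsection{Main results}\label{subsec:main}

For a Jordan curve $\Gamma$ and $p\in\bC$, we set
\[
N_p(r):=\#\{z\in\Gamma \mid |z-p|=r\}.
\]
Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a Jordan curve and $P\subset\Gamma$ be a finite set.
Assume that
\begin{enumerate}
\item every compact subarc of $\Gamma\setminus P$ is Liouville regular,
\item there is $\alpha<2$ such that $N_p(r)=O(r^{-\alpha})$ as $r\to0$, for every $p\in P$.
\end{enumerate}
Then $\Gamma$ inscribes a square.
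\end{theorem}

Condition (ii) puts no bound on the winding of $\Gamma$ about $p$.
Indeed, if the two branches at $p$ have the form $r\mapsto p+re^{i\psi_\pm(r)}$ with $\psi_\pm$ merely continuous for $r>0$, then $N_p(r)=2$ for small $r$.
We obtain the following corollary, whose second part extends Stromquist's theorem on locally monotone curves~\cite{Str} from parallel lines to concentric circles.

\begin{corollary}\label{cor:main}
A Jordan curve $\Gamma$ inscribes a square in each of the following cases.
\begin{enumerate}
\item There is $p\in\bC$ with $\sup_{r>0}N_p(r)<\infty$.
\item Every $p\in\Gamma$ has a neighborhood in $\Gamma$ that either meets each line of some parallel family at most once, or meets each circle centered at $p$ at most twice.
\end{enumerate}
\end{corollary}

We do not settle Toeplitz's problem in general, nor for finitely many singular points without condition (ii).
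See Remark~\ref{rem:limits}.

The proof of Theorem~\ref{thm:main} has two ingredients.
The first is symplectic.
A smooth Jordan curve of area $A$ has a square whose action stays away from $A\bZ$, and whose Maslov index and winding about the diagonal are controlled (Theorem~\ref{thm:graded}).
The second is an a priori estimate on spirals.

\begin{theorem}[{see Theorem~\ref{thm:winding}}]
Consider a branch of $\Gamma$ at a point $p$ with $N_p(r)=O(r^{-\alpha})$, $0<\alpha<2$.
Let $u(x)$ be its polar angle when it first reaches the circle $|z-p|^2=x$.
If the branch inscribes no square, then for small $x$,
\[
\min\{|u(x)|,|u(y)|\}\le C(y-x)^{-\alpha/2}\qquad(x<y\le2x).
\]
\end{theorem}

The estimate comes from the identity $|z_1|^2+|z_3|^2=|z_2|^2+|z_4|^2$ for the vertices of a square.
In the absence of squares, two tightly wound parts of the branch force a third one farther out, and this cannot go on up to the unit scale.

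The estimate still allows isolated bursts of arbitrarily many turns, so it does not by itself give Liouville regularity.
We therefore cut the curve off near $p$ and take the square of Theorem~\ref{thm:graded} on the result.
If this square shrinks to $p$, its action and its two gradings exhibit two tightly wound parts of the branch, which leads to a contradiction.

\subsection{Related topics}

Area integrals were brought to the problem by Tao~\cite{Tao}.
The M\"obius band of unordered pairs of points of the curve goes back to Vaughan (see~\cite{Mat}), and its rotation was used by Hugelmeyer~\cite{Hug21} and Greene--Lobb~\cite{GL21}.
The spectral invariants of inscribed rectangles, graded by means of cappings that avoid the diagonal, are due to Greene--Lobb~\cite{GL24}.
Theorem~\ref{thm:graded} is a variant of their construction.
We realize it in $T^*\RP^2$, where classical results give the uniform action bounds that we need.
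For arbitrary Jordan curves, Greene--Lobb~\cite{GL26} showed that the inscribed rectangle shapes form a set of positive measure.

\subsection{Organization}

Section~\ref{sec:prelim} collects the results that we quote.
Section~\ref{sec:graded} constructs graded squares on smooth curves.
Section~\ref{sec:winding}, which is independent of it, proves the winding estimate.
In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} and give applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Liouville regular arcs (\cite{AI26})}

Subarcs of Liouville regular arcs are Liouville regular.
We also use the following two facts.
\begin{itemize}
\item[(L1)] \cite[\S2.3]{AI26}
A Jordan arc or curve that is a finite concatenation of Liouville regular arcs is Liouville regular.
An approximating sequence is obtained from given ones for the pieces by passing to subsequences and modifying them in shrinking neighborhoods of the junctions.
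\item[(L2)] \cite{BG}, \cite[\S3.4]{AI26}
A Jordan arc $(x,y)$ in $\bR^2$ with $x$ of bounded variation has embedded polygonal interpolations $(x_n,y_n)$ with mesh tending to $0$.
For these, $\int_{t_0}^t y_n\,dx_n\to\int_{t_0}^t y\,dx$ uniformly in $t$.
\end{itemize}

\begin{lemma}\label{lem:approx}
Let $\gamma=\sqrt{s}\,e^{i\psi}$ be a Jordan arc in $\bC\setminus\{0\}$ with $s$ of bounded variation.
Then $\gamma$ has an approximating sequence $\gamma_n=\sqrt{s_n}\,e^{i\psi_n}$ such that
\begin{enumerate}
\item the primitives of $\gamma_n^*\lambda$ converge to $\frac12s\psi-\frac12\int\psi\,ds$, up to a constant,
\item for every $x$, the set $\{s_n>x\}$ has at most as many components as $\{s>x\}$,
\item if $s$ is strictly monotone on an open interval, then $s_n'\ne0$ on any given compact subinterval for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\lambda=\frac12s\,d\psi$.
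Apply (L2) to the arc $(s,\psi)$.
Since $\gamma$ is injective, the polygons project injectively to $\bC$ for large $n$.
They satisfy (i)--(iii) because their vertices lie on the arc, in order.
These properties persist if we round each corner in a sufficiently small neighborhood, keeping $s_n$ monotone there if it was monotone, and with a single extremum otherwise.
\end{proof}

By Banach's indicatrix theorem, a continuous function on a compact interval whose fibers have bounded cardinality is of bounded variation.

\subsection{Lagrangian spectral invariants (\cite{Vit,Oh}, \cite[\S2]{MVZ})}

Let $N$ be a closed connected manifold, identified with the zero-section of $T^*N$, and let $G$ be a compactly supported Hamiltonian with flow $\phi^t_G$.
A \emph{chord} is a trajectory $x\colon[0,1]\to T^*N$ with both ends on $N$.
A \emph{capping} is a disk $D$ bounded by $x$ and a path in $N$.
The \emph{action} of $x$ is $\int_0^1G_t(x(t))\,dt-\int_D\omega$.

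Suppose that $\phi^1_G(N)$ is transverse to $N$.
Consider the loop of Lagrangian subspaces formed by $d\phi_G^t(T_{x(0)}N)$, the short positive path from its end to $T_{x(1)}N$, and $TN$ along the rest of $\partial D$.
The \emph{Maslov index} of $x$ is the index of this loop in any symplectic trivialization over $D$.

For $0\ne a\in H_*(N;\bZ/2)$, the spectral invariant $\ell(a,G)\in\bR$ has the following properties.
\begin{itemize}
\item[(S1)] It is the action of a chord.
In the transverse case, the chord can be chosen of Floer degree $\deg a$, so that its Maslov index is bounded in terms of $\dim N$.
\item[(S2)] It is non-decreasing in $G$ and continuous for the uniform norm.
\item[(S3)] If $G$ is autonomous and $a\cap b\ne0$, then $\ell(a\cap b,2G)\le\ell(a,G)+\ell(b,G)$.
\item[(S4)] If $G$ agrees near $N$ with the pull-back of $k\in C^\infty(N)$ and the cycle $Z$ represents $a$, then $\ell(a,cG)\le c\max_Zk$ for all small $c>0$.
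\end{itemize}
The last property holds because $\ell(a,cG)$ is then the Morse-theoretic minimax value of $ck$.

\section{Graded squares on smooth curves}\label{sec:graded}

\subsection{Statement}

Let $\gamma\colon\bR/T\bZ\to\bC$ be a smooth Jordan curve, oriented counterclockwise and enclosing area $A$.
Set
\[
\Sigma:=\{(x,y)\in\bR^2\mid x<y<x+T\},\qquad\sigma(x,y):=(y,x+T).
\]
Then $\Sigma/\langle\sigma\rangle$ is the M\"obius band $M_\gamma$ of unordered pairs of distinct points of $\gamma$.
Let $f(t)=\int_0^t\gamma^*\lambda$, and let $\tau(t)$ be a continuous argument of $\gamma'(t)$.
We define three functions on $\Sigma$, choosing the argument continuously:
\[
F(x,y):=f(x)+f(y),\qquad\Theta(x,y):=\arg(\gamma(y)-\gamma(x)),\qquad\cT(x,y):=\tau(x)+\tau(y).
\]
By Stokes' theorem and an isotopy to a circle,
\begin{equation}\label{eq:deck}
F\circ\sigma=F+A,\qquad\Theta\circ\sigma=\Theta+\pi,\qquad\cT\circ\sigma=\cT+2\pi.
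\end{equation}
A \emph{box} for $\gamma$ is a symplectic embedding $\chi$ of a square $Q=[-b,b]^2$ into $\bC$ such that $\chi^{-1}(\gamma)=[-b,b]\times\{0\}$.

\begin{theorem}\label{thm:graded}
There is a universal constant $C_0$ with the following property.
Let $0<A_1<A_2$ and let $\chi_0\colon Q\to\bC$ be continuous and injective.
Then there are $a,\delta_0>0$ such that, whenever $A\in[A_1,A_2]$ and $\gamma$ has a box uniformly $\delta_0$-close to $\chi_0$, there are $v,v'\in\Sigma$ that represent the two diagonals of a square and satisfy
\begin{equation}\label{eq:graded}
a\le F(v')-F(v)\le\frac{2A}3,\qquad\Theta(v')-\Theta(v)=\frac\pi2,\qquad|\cT(v')-\cT(v)|\le C_0.
\end{equation}
\end{theorem}

\subsection{The space of pairs inside $T^*\RP^2$}

Let $X$ be the space of unordered pairs $\{z,w\}$ of distinct points of $\bC$.
With $m=(z+w)/2$ and $\zeta=(z-w)/2$, its symplectic form has the primitive
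\[
\lambda(z)+\lambda(w)=\im(\bar m\,dm)+\im(\bar\zeta\,d\zeta).
\]
The Hamiltonian $|\zeta|^2$ fixes $m$ and rotates $\zeta$ at unit speed.
The map $\arg\zeta\colon X\to\bR/\pi\bZ$ is a homotopy equivalence, and by \eqref{eq:deck} so is the inclusion $M_\gamma\subset X$.

\begin{lemma}\label{lem:model}
Let $\gamma_0$ be the circle $|z|=R$.
There is a symplectic open embedding $X\subset T^*\RP^2$ such that $X\cap\RP^2=M_{\gamma_0}$ and the core of $M_{\gamma_0}$ generates $H_1(\RP^2;\bZ/2)$.
\end{lemma}

\begin{proof}
Write $\zeta=|\zeta|e^{i\varphi}$ and $m=e^{i\varphi}(p+iq)$, and set $\rho=|m|^2+|\zeta|^2-R^2$.
The primitive above equals $\rho\,d\varphi+2p\,dq+R^2d\varphi-d(pq)$.
Thus $(\varphi,q;\rho,2p)$ embeds the ordered pairs symplectically in $T^*(S^1\times\bR)$.
Both points lie on $\gamma_0$ if and only if $\rho=p=0$, and such pairs form the annulus $|q|<R$.
The exchange of $z$ and $w$ is the cotangent lift of $(\varphi,q)\mapsto(\varphi+\pi,-q)$.
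The quotient of $S^1\times\bR$ by this involution is $\RP^2$ minus a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Given $e>0$, if $\delta_0$ is small then the box $\chi$ sends points at distance at least $e$ to points whose distance has a positive lower bound independent of $\gamma$.
This is all that we use about $\chi$, and it survives a rescaling by a bounded factor.
Hence we may assume $A=A_1$.
Let $\gamma_0$ be the circle of area $A$ centered at $0$.

\medskip\noindent(a)
Fix a box $\iota\colon Q'\to\bC$ for $\gamma_0$, where $Q'$ is a small square concentric with $Q$.
We may assume that $\iota$ and $\chi$ send the upper half of $Q'$ to the inner sides of the curves.
By the Schoenflies theorem and Moser's argument, there is a symplectomorphism $\phi$ of $\bC$ with $\phi(\gamma_0)=\gamma$ and $\phi\circ\iota=\chi$ on $Q'$.
It induces a symplectomorphism $\Phi$ of $X$ with $\Phi(M_{\gamma_0})=M_\gamma$.
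For $G\in C_c^\infty(X)$, we write $\ell_\gamma(\cdot,G):=\ell(\cdot,G\circ\Phi)$, using Lemma~\ref{lem:model}.
Chords outside $X$ are constant and have action $0$.
Chords in $X$ have cappings in $X$, so their actions and indices can be computed for $G$ and $M_\gamma$.

For small $\eta>0$, take a smooth function $g$ with $0\le g'\le1$, $g=0$ on $[0,\eta]$, and $g'=1$ on $[2\eta,\infty)$.
Let $G$ be $\frac\pi2g(|\zeta|^2)$, cut off outside a very large ball.
For $k=1,2$, a chord of $-kG$ rotates a pair by the angle $-\vartheta$, where $\vartheta=\frac{k\pi}2g'(|\zeta|^2)$.
The boundary path of its capping lifts to a path in $\Sigma$ from some $v'$ to some $v$, and
\begin{equation}\label{eq:action}
\Theta(v')-\Theta(v)=\vartheta,\qquad\text{action}=F(v)-F(v')+O(\eta).
\end{equation}
Here we used $|g(x)-xg'(x)|\le2\eta$.

Consider a chord with $|\zeta|^2<2\eta$, and let $\eta\to0$ with $\gamma$ fixed.
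Its four endpoints lie on a short, nearly straight arc of $\gamma$.
By \eqref{eq:deck} and \eqref{eq:action}, either $\vartheta=o(1)$ and the action is $o(1)$, or $\vartheta=\pi+o(1)$ and the action is $-A+o(1)$.
The second case requires $k=2$.
If $k=2$ and $|\zeta|^2\ge2\eta$, then $v'=\sigma(v)$ and the action is again $-A+o(1)$.

\medskip\noindent(b)
Let $a_1$ generate $H_1(\RP^2;\bZ/2)$.
Since $a_1\cap a_1=[\mathrm{pt}]$, step (a), (S1) and (S3) give
\begin{equation}\label{eq:lower}
\ell_\gamma(a_1,-G)\ge\tfrac12\ell_\gamma([\mathrm{pt}],-2G)\ge-\tfrac12A-o(1).
\end{equation}

For an upper bound, take three consecutive points $z_-,z_0,z_+$ of $\gamma_0$ in the interior of $\iota(\frac12Q')$.
Move the second point of $\{z_0,z_+\}$ the long way around $\gamma_0$ to $z_-$, and then slide $\{z_-,z_0\}$ to $\{z_0,z_+\}$.
This is a loop $Z$ in $M_{\gamma_0}$ that represents $a_1$.
Choose $K\in C_c^\infty(X)$ with $0\le K\le1$ and $K|_Z=1$, which near the zero-section is pulled back from $\RP^2$.
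We may arrange that every pair in its support has a point in $\iota(\frac12Q')$.

On $\Phi(\operatorname{supp}K)$, the function $|\zeta|$ has a positive lower bound independent of $\gamma$.
This follows from the property of $\chi$ if both points lie in $\iota(Q')$.
Otherwise, their images are at least $\operatorname{dist}(\chi(\frac12Q'),\chi(\partial Q'))$ apart.
Hence $G\circ\Phi\ge cK$ for a small $c>0$ independent of $\gamma$, provided that $\eta$ is small and the cut-off is far away.
By (S2) and (S4),
\begin{equation}\label{eq:upper}
\ell_\gamma(a_1,-G)\le-c.
\end{equation}

\medskip\noindent(c)
Fix a small $\eta$.
Approximate $-G\circ\Phi$ in $C^\infty$ by Hamiltonians with transverse chords, and take the chords given by (S1).
A subsequence converges to a chord with action $\ell_\gamma(a_1,-G)$.
By \eqref{eq:upper} and step (a), it has $|\zeta|^2\ge2\eta$.
Thus $\vartheta=\pi/2$, and $v,v'$ are the diagonals of a square.
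The first two statements of \eqref{eq:graded} follow from \eqref{eq:action}--\eqref{eq:upper}, with $a=c/2$.

Finally, lift the cappings to $\bC^2$ and compute the Maslov indices by the variation of $\arg\det^2$ in the constant trivialization.
On the tangent planes of $\gamma\times\gamma$, this function is $2\cT$.
Along the limit chord, the linearized flow is the rotation of $\zeta$ through $-\pi/2$, which contributes $-\pi$.
The short path contributes a universally bounded amount.
Since the indices are universally bounded, so is $\cT(v')-\cT(v)$.
\end{proof}

\section{Winding of arcs without squares}\label{sec:winding}

\subsection{The winding function}

Throughout this section, $\gamma\colon[-1,1]\to\bC$ is a Jordan arc with $\gamma(0)=0$, $|\gamma(\pm1)|=1$, and $|\gamma|<1$ on $(-1,1)$.
We set $s=|\gamma|^2$ and assume that
\begin{equation}\label{eq:count}
\#s^{-1}(x)\le Cx^{-\beta}\qquad(0<x\le1)
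\end{equation}
for some $\beta\in(0,1)$.
The letter $C$ denotes constants that may depend on $\gamma$ and change from line to line.

Let $\psi(t)$ be a continuous argument of $\gamma(t)/t$ on $[-1,0)\cup(0,1]$ with $|\psi(1)-\psi(-1)|<\pi$.
Let $t_+(x)$ and $t_-(x)$ be the largest and the smallest point of $s^{-1}(x)$.
We define the \emph{winding function} by
\[
u(x):=\psi(t_+(x))\qquad(0<x\le1).
\]
It is measurable and locally bounded.

\begin{lemma}\label{lem:excursion}
\begin{enumerate}
\item A Jordan arc in $\bC\setminus\{0\}$ that meets a circle centered at $0$ exactly in its two endpoints winds about $0$ by less than $2\pi$.
\item $|\psi(t_+(x))-\psi(t_-(x))|<\pi$.
\item $|\psi(t)-u(s(t))|\le Cs(t)^{-\beta}$ for $t\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Together with one of the two arcs of the circle, it forms a Jordan curve that does not surround $0$.

\noindent(ii) The restrictions of $\gamma$ to $[t_+(x),1]$ and $[-1,t_-(x)]$ are disjoint crosscuts of an annulus.
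Their lifts to the universal cover therefore have the same order on both boundary lines.

\noindent(iii) Apply (i) between consecutive points of $s^{-1}(s(t))$ of the same sign, and use (ii) and \eqref{eq:count}.
\end{proof}

\begin{theorem}\label{thm:winding}
If $\gamma((0,1])$ inscribes no square, then
\begin{equation}\label{eq:winding}
\min\{|u(x)|,|u(y)|\}\le C(y-x)^{-\beta}\qquad(0<x<y\le\min\{2x,1\}).
\end{equation}
In particular, every interval $[x,2x]\subset(0,1]$ contains a point where $|u|\le Cx^{-\beta}$, and $u$ is integrable on $(0,1]$.
\end{theorem}

For the rest of this section, we assume that $\gamma((0,1])$ inscribes no square, and a \emph{subarc} means a subarc of this branch.
For a compact interval $J\subset(0,1]$, let $\osc(J)$ be the oscillation of $u$ on $J$.
Let $w(J)$ be the supremum of the oscillation of $\psi$ over the subarcs on which $s\in J$.
Any two circles over $J$ are joined by such a subarc, so Lemma~\ref{lem:excursion}(iii) gives
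\begin{equation}\label{eq:wosc}
|w(J)-\osc(J)|\le C(\min J)^{-\beta}.
\end{equation}

\subsection{Propagation of spirals}

For $\mathbf s=(s_1,s_2,s_3,s_4)$, set $B(\mathbf s):=s_1-s_2+s_3-s_4$.
The squared distances from a point to the consecutive vertices of a square satisfy $B(\mathbf s)=0$.
We need a converse on the cone
\[
\mathcal K:=\{\mathbf s\in\bR_{>0}^4\mid B(\mathbf s)=0,\ (s_1-s_3)^2<4s_2s_4\}.
\]

\begin{lemma}\label{lem:cone}
There are continuous functions $\theta_j\colon\mathcal K\to[0,2\pi)$ with $\theta_1=0$ such that the points $\sqrt{s_j}\,e^{i(\varphi+\theta_j(\mathbf s))}$, $j=1,\dots,4$, are the vertices of a square for all $\mathbf s\in\mathcal K$ and $\varphi\in\bR$.
\end{lemma}

\begin{proof}
Set
\[
L=\frac{s_1+s_3+\sqrt{4s_2s_4-(s_1-s_3)^2}}2,\qquad
o=\frac{(L-s_1+s_2)+i(L-s_3+s_2)}{2\sqrt L},
\]
and $(z_1,z_2,z_3,z_4)=\sqrt L\,(1,0,i,1+i)$.
A direct computation gives $|z_j-o|^2=s_j$.
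The squared distance from $o$ to the center of this square is $(s_1+s_3-L)/2<L/2$.
Thus $o$ lies inside the circumcircle, and the four rays from $o$ to the vertices are distinct.
We take $\theta_j=\arg((z_j-o)/(z_1-o))$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $J=[a,b]$ and $I=[c,d]$ with $0<a<b\le c<d$, and set $K:=[2c-b,\,2d-a]$.
Assume that $K\subset(0,1]$ and $(d-c)^2<4a(2c-b)$.
Then
\[
w(K)\ge\min\{w(I),w(J)\}-6\pi.
\]
\end{lemma}

\begin{proof}
Suppose not.
Choose parameter intervals $U_1=U_3$ and $U_2$ of subarcs over $I$ and $J$, respectively, such that the values of $\psi$ at the two ends of each differ by more than $w(K)+6\pi$.
Let $U_4$ be the parameter interval of a subarc over $K$ that joins the two boundary circles.
For $(t_j)_j\in U_1\times\dots\times U_4$, write $s_j=s(t_j)$ and evaluate the $\theta_j$ at $(s_1,s_2,s_3,s_1+s_3-s_2)$, which lies in $\mathcal K$ by assumption.
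Consider the equations
\[
\psi(t_j)-2\pi k_j=\psi(t_4)+\theta_j-\theta_4\quad(j=1,2,3),\qquad s_4=s_1+s_3-s_2.
\]
For $j\le3$, the right-hand side stays in an interval of length $w(K)+4\pi$.
Hence we can choose $k_j\in\bZ$ so that the difference of the two sides has opposite signs on the two faces $t_j\in\partial U_j$.
The same holds weakly for the last equation, since $s_1+s_3-s_2\in K$.
By the Poincar\'e--Miranda theorem there is a solution.
By Lemma~\ref{lem:cone} it is an inscribed square, a contradiction.
\end{proof}

\begin{lemma}\label{lem:two}
Let $x\le1/6$, and let $J,I\subset[x,3x]$ be compact intervals at distance $\delta>0$.
Then $\min\{\osc(J),\osc(I)\}\le C\delta^{-\beta}$.
\end{lemma}

\begin{proof}
Fix $\nu\in(0,1/100)$ so small that $\Lambda:=1/(16\nu^2)$ satisfies $8(5/\Lambda)^\beta\le1/2$.

\medskip\noindent(a)
For $0<d\le2y$ with $y+d+\nu d\le1$, let $W(y,d)$ be the smaller of the oscillations of $u$ on the two intervals of half-length $\nu d$ centered at $y$ and $y+d$.
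We claim that $d^\beta W(y,d)$ is bounded.
This is clear for $y>1/(4\Lambda)$, so assume $y\le1/(4\Lambda)$.

Let $J_*=[y-\nu d,y+\nu d]$, and let $I_k$ have center $y+2^kd$ and half-length $(2^{k+1}-1)\nu d$.
Then $I_{k+1}$ is the interval $K$ that Lemma~\ref{lem:transfer} associates with $J_*$ and $I_k$.
Let $n\ge0$ satisfy $\Lambda y/2<2^nd\le\Lambda y$.
For $k\le n$, we have $\max I_{k+1}\le3\Lambda y<1$ and
\[
|I_k|^2\le16\nu^24^kd^2\le y\cdot2^kd<4(\min J_*)(\min I_{k+1}).
\]
Applying Lemma~\ref{lem:transfer} repeatedly and using \eqref{eq:wosc}, we find that $\osc(I_n)$ and $\osc(I_{n+1})$ are at least $W(y,d)-Cy^{-\beta}-6\pi(n+1)$.

Divide each of these two intervals into eight equal parts, and select in each a part of largest oscillation.
Let $y'$ and $y'+d'$ be their centers.
Then $y'\ge(1-2\nu)2^nd$ and $|d'-2^nd|\le6\nu2^nd$.
Hence $\Lambda d/5\le d'\le2y'$, and both parts have half-length at most $\nu d'$.
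It follows that
\[
W(y,d)\le8W(y',d')+Cy^{-\beta}+6\pi(n+1).
\]
Since $d\le2y$ and $2^n\le1/d$, this gives $d^\beta W(y,d)\le\frac12d'^\beta W(y',d')+C$.
For each $d_0>0$, the supremum of $d^\beta W(y,d)$ over $d\ge d_0$ is finite.
It is therefore at most $2C$, which proves the claim.

\medskip\noindent(b)
If $J$ and $I$ have length at most $\delta$, divide each into $\lceil1/\nu\rceil$ equal parts and apply (a) to the centers of two parts of largest oscillation.
This proves the lemma in that case.

In general, cut $J$ into consecutive pieces $J^0,J^1,\dots$ of lengths $\delta,2\delta,4\delta,\dots$, starting at the end nearest to $I$; the last piece may be shorter.
Cut $I$ in the same way.
The distance between $J^k$ and $I^l$ is at least $2^{\max\{k,l\}}\delta$, so
\[
\min\{\osc(J^k),\osc(I^l)\}\le C(2^{\max\{k,l\}}\delta)^{-\beta}.
\]
Thus either $\osc(J^k)\le C(2^k\delta)^{-\beta}$ for all $k$, or the same holds for all pieces of $I$.
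We conclude by summing the geometric series.
\end{proof}

\subsection{Net winding across a thin annulus}

Lemma~\ref{lem:two} allows one burst of winding at each scale.
We now show that such a burst must almost completely unwind itself.

\begin{lemma}\label{lem:net}
Let $0<a<a'<b'<b\le\min\{2a,1\}$, and assume that $a'-a$ and $b-b'$ both exceed $b'-a'$.
Then
\[
|u(b')-u(a')|\le C\bigl(a^{-\beta}+\osc([a,a'])+\osc([b',b])\bigr).
\]
\end{lemma}

\begin{proof}
Let $U$ be the parameter interval of a subarc over $[a,b]$ that joins the two boundary circles.
Let $u_0$ be the continuous function that equals $u(a')$ on $[a,a']$, equals $u(b')$ on $[b',b]$, and is affine in between.
By Lemma~\ref{lem:excursion}(iii), there is $E\ge2\pi$, bounded as in the statement, such that $|\psi(t)-u_0(s(t))|\le E$ whenever $t\in U$ and $s(t)\notin[a',b']$.
Set $D=u(b')-u(a')$ and suppose that $|D|>100E$.

Choose $k\in2\pi\bZ$ with $|k-D/5|\le\pi$, and set $(o_1,o_2,o_3,o_4)=(0,-k,0,2k)$.
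The set $[a,b]^4\cap\{B=0\}$ lies in $\mathcal K$.
Extend the $\theta_j$ from it to continuous maps $[a,b]^4\to[0,2\pi]$.
For $r\in[0,1]$, set $\psi_r=r\psi+(1-r)u_0\circ s$.
Writing $s_j=s(t_j)$, define $H_r\colon U^4\to\bR^4$ by
\[
H_r(t_1,\dots,t_4):=\Bigl(B(\mathbf s),\ \bigl(\psi_r(t_j)-\psi_r(t_1)-o_j-r\theta_j(\mathbf s)\bigr)_{j=2,3,4}\Bigr).
\]
A zero of $H_1$ is an inscribed square.
We shall find one by a degree argument.

First we show that $H_r$ has no zero on $\partial(U^4)$.
At a zero, if $s_j<a'$, then $\psi_r(t_1)-u(a')$ is within $2E$ of $-o_j$.
If $s_j>b'$, it is within $2E$ of $D-o_j$.
The six numbers $0,k,-2k,D,D+k,D-2k$ are more than $4E$ apart.
Hence all $s_j$ outside $[a',b']$ lie on the same side of it and have the same $o_j$.
In particular, they occur with the same sign in $B$.
If one of them equals $a$ or $b$, then
\[
|B(\mathbf s)|\ge\min\{a'-a,b-b'\}-(b'-a')>0,
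\]
which is impossible.

Next, $H_0$ factors through the map $U^4\to[a,b]^4$ given by $s$ in each factor, which has degree $\pm1$ relative to the boundary.
So we may compute in the variables $s_j$.
Set $\kappa=k/D$, which lies in $(0,1/3)$, and $e=b'-a'$.
The last three equations give $s_1=s_3=a'+ye$ with $\kappa\le y\le1-2\kappa$, and $s_4\ge a'+(y+2\kappa)e$.
If $y>\kappa$, then $s_2=a'+(y-\kappa)e$ and $B(\mathbf s)\le-\kappa e<0$.
Thus the only zero is
\[
s_1=s_3=a'+\kappa e,\qquad s_2=a'-\kappa e,\qquad s_4=a'+3\kappa e.
\]
Near it the map is affine and invertible.
Hence the degree is $\pm1$, and $H_1$ has a zero.
This contradiction shows that $|D|\le100E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:winding}]
Since $u$ is locally bounded, it suffices to consider small $x$.
Set $q=0.99$ and $Q_n=[q^{n+1},q^n]$.
Call $Q_n$ \emph{rough} if $\osc(Q_n)>C_1q^{-n\beta}$, and \emph{tame} otherwise.
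By Lemma~\ref{lem:two}, if $C_1$ and $n$ are large, then $Q_n$ and $Q_{n'}$ are not both rough when $2\le n'-n\le100$.
So the rough intervals form blocks of at most two, separated by many tame intervals.

Apply Lemma~\ref{lem:net} with $[a',b']$ such a block, adding three tame intervals on each side to form $[a,b]$.
The change of $u$ across a block containing $Q_n$ is then $O(q^{-n\beta})$, as it is across a tame $Q_n$.
Summing these changes, we get $|u(x)|\le Cx^{-\beta}$ on all tame intervals.

Now let $x<y\le2x$.
Choose $x_0\in[x/1.1,x]$ and $y_0\in[y,1.1y]$ in tame intervals.
Lemma~\ref{lem:two}, applied to $[x_0,x]$ and $[y,y_0]$, gives \eqref{eq:winding}.

The case $y=2x$ gives the second assertion.
By \eqref{eq:winding}, the set $\{|u|>D\}\cap[x,2x]$ has diameter at most $(C/D)^{1/\beta}$.
Hence $\int_x^{2x}|u|\le Cx^{1-\beta}$, and $u$ is integrable.
\end{proof}

\section{Squares on curves with spiral singularities}\label{sec:proof}

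Let $\Gamma$ and $P$ be as in Theorem~\ref{thm:main}, and suppose that $\Gamma$ inscribes no square.
Then $P\ne\emptyset$, by (L1) and~\cite{AI24}.
We may assume $\alpha>0$, and we set $\beta=\alpha/2$.
Choose disjoint small subarcs of $\Gamma$ around the points of $P$, each running on both sides until it first reaches a small circle about its point.
When we work near one $p\in P$, we translate, rescale and reparametrize so that its subarc is as in Section~\ref{sec:winding}, and we use the notation of that section.

\subsection{Cutting off the singularities}

By Theorem~\ref{thm:winding}, there is a sequence of values $\varepsilon\to0$ for which
\begin{equation}\label{eq:h}
h:=u(\varepsilon)\quad\text{satisfies}\quad\varepsilon|h|\to0.
\end{equation}
We replace $\gamma|_{[t_-(\varepsilon),t_+(\varepsilon)]}$ by a \emph{cap} through $0$, along each half of which $s$ is strictly monotone.
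On the positive half, we take $\psi=h$.
On the negative half, $\psi$ moves monotonically from $\psi(t_-(\varepsilon))$ to $h$ and equals $h$ near $0$.
By Lemma~\ref{lem:excursion}(ii), the cap is a Jordan arc on which $|\psi-h|<\pi$.
It is straight near $0$.

Doing this at every point of $P$, each with its own sequence, we obtain Jordan curves $\Gamma_\varepsilon$ that converge uniformly to $\Gamma$.
From now on, $s$ and $\psi$ refer to $\Gamma_\varepsilon$, while $u$, $w$ and $\osc$ still refer to $\Gamma$.

By Lemma~\ref{lem:approx} and (L1), each $\Gamma_\varepsilon$ has an approximating sequence $(\gamma_n)_n$, which we orient counterclockwise.
On $[-\frac12,\frac12]$, we take it to contain the straight part of the cap near $0$ and to be given by Lemma~\ref{lem:approx} on both sides of it.
Let $f$ be the limit of the primitives of $\gamma_n^*\lambda$, and let $A_\varepsilon$ be the limit of the enclosed areas.
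For small $\varepsilon$ and large $n$, these areas lie in a fixed interval $[A_1,A_2]$ with $A_1>0$.

\begin{lemma}\label{lem:primitive}
One has $f(t)-f(0)=\frac12s(t)\psi(t)+o(1)$ as $(t,\varepsilon)\to(0,0)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:approx}(i), we must show that $\int_0^t\psi\,ds\to0$.
The cap contributes at most $\varepsilon(|h|+\pi)$.
By the coarea formula, the rest equals $\int(\sum\pm\psi(t'))\,dx$, where $t'$ runs over the crossings of the level $s=x$ and the signs alternate.
Pair consecutive crossings.
Lemma~\ref{lem:excursion} and \eqref{eq:count} then bound the sum by $|u(x)|+Cx^{-\beta}$.
This function is integrable by Theorem~\ref{thm:winding}, and the range of $x$ shrinks to $0$.
\end{proof}

The next lemma expresses both gradings through the polar angle.

\begin{lemma}\label{lem:angles}
Let $c\colon[-\frac12,\frac12]\to\bC$ be a smooth embedding with $c(0)=0$.
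Let $\Theta(t,t')$ be a continuous argument of $(c(t')-c(t))/(t'-t)$, extended by $c'(t)$ to $t'=t$.
Assume that $|c(t')|\le|c(t)|=r$ and that $\{|c|>r\}$ has at most $k$ components.
Then
\[
|\Theta(t,t')-\Theta(t,0)|\le4\pi(k+1).
\]
\end{lemma}

\begin{proof}
Cut the interval between $0$ and $t'$ into at most $k$ excursions outside the disk $|z|\le r$ and at most $k+2$ intervals that are mapped into this disk and do not contain $t$ in their interior.
On each piece, $\Theta(t,\cdot)$ is an argument of $c-c(t)$ up to a constant.
Since $c(t)$ lies on the boundary circle, it varies by at most $\pi$ on a piece of the second kind.
On an excursion, write $c-c(t)=c\cdot(1-c(t)/c)$.
The second factor has non-negative real part, so the change is at most $3\pi$ by Lemma~\ref{lem:excursion}(i).
\end{proof}

\begin{lemma}\label{lem:limit}
There is $a>0$ such that, for all small $\varepsilon$, a subsequence of $(\gamma_n)_n$ has pairs $v_n,v_n'$ as in Theorem~\ref{thm:graded} that converge to the diagonals of a square of positive size on $\Gamma_\varepsilon$.
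\end{lemma}

\begin{proof}
The function $s$ is strictly monotone on some subinterval of $[\frac14,\frac12]$.
Indeed, its fibers there have bounded cardinality, so there is a largest number of disjoint subintervals whose images contain a common open interval $V$.
Inside one of them, take an interval mapped into $V$.
There $s$ is injective, since otherwise that number could be increased.

Write this piece of $\Gamma$ as a graph $\psi=g(s)$ near a value $s=s_0$, and set
\[
\chi_0(x,y)=\sqrt{s_0+2x}\;e^{i(g(s_0+2x)+y)}
\]
on a small square $Q$.
By Lemma~\ref{lem:approx}(iii), the corresponding pieces of $\gamma_n$ are smooth graphs.
For small $\varepsilon$ and large $n$, the same formula defines boxes for $\gamma_n$, and they converge to $\chi_0$.
So Theorem~\ref{thm:graded} applies with $a$ independent of $\varepsilon$ and $n$.

Applying a power of $\sigma$ to both $v_n$ and $v_n'$, we may assume that $v_n$ is bounded.
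Then $v_n'$ is bounded by \eqref{eq:deck}, \eqref{eq:graded} and the convergence of the primitives.
Pass to a convergent subsequence.
If the limit square were a point, its four parameters would be congruent modulo the period.
The limit of $F(v_n')-F(v_n)$ would then lie in $A_\varepsilon\bZ$, contrary to \eqref{eq:graded}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the squares of Lemma~\ref{lem:limit}.
Since $\Gamma$ inscribes no square, each has a vertex in the interior of a cap, and their sizes tend to $0$ with $\varepsilon$.
Passing to a subsequence, we may assume that the cap is always at the same point $p=0$.
Below, $O(\cdot)$ and $o(\cdot)$ refer to this subsequence.

Label the vertices $z_1,\dots,z_4$ in cyclic order, with $z_1$ nearest to $0$ and $|z_2|\le|z_4|$.
Let $s_i,\psi_i$ be the values of $s,\psi$ at $z_i$.
Since $B(\mathbf s)=0$, we have
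\[
s_1\le s_2\le s_4\le s_3\le2s_4,\qquad\Delta:=s_2-s_1=s_3-s_4\le s_2.
\]
Moreover $s_2>0$, $s_1<\varepsilon$, and $\psi_1=h+O(1)$.

\medskip\noindent(a)
We first translate \eqref{eq:graded}.
Applying a power of $\sigma$, we may assume that both parameters of $v_n$ are near $0$, and that the same holds for $\sigma^{-j}(v_n')$ for some integer $j=j(\varepsilon)$.
We have no a priori bound on $j$, and we set $E:=1+|j|$.

Apply Lemma~\ref{lem:angles} to $\gamma_n$ for large $n$, with the branch $\Theta(0,0)=h$.
Then $\Theta(t,0)\to\psi(t)$ uniformly as $n\to\infty$.
By Lemma~\ref{lem:approx}(ii) and \eqref{eq:count}, we may take $k=O(x^{-\beta})$ at a level $r^2=x$, and $k=2$ if $x<\varepsilon$.
Hence the tangent angle at the $i$-th vertex is $\psi_i+O(s_i^{-\beta})$ for $i\ne1$, and it is $\psi_1+O(1)$ for $i=1$.
The angles of the two diagonals are $\psi_3+O(s_3^{-\beta})$ and $\psi_4+O(s_4^{-\beta})$.
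(If the ends of a diagonal are equally far from $0$, either may be used, by Lemma~\ref{lem:excursion}(iii) and the form of the cap.)

By \eqref{eq:deck}, the last two conditions of \eqref{eq:graded} now read
\[
\psi_3-\psi_4=\delta+O(s_4^{-\beta}),\qquad\psi_1+\psi_3-\psi_2-\psi_4=2\delta+O(s_2^{-\beta}),
\]
where $\delta=\pm\pi j$.
Equivalently,
\begin{equation}\label{eq:pairs}
\psi_3-\psi_4=\delta+O(s_4^{-\beta}),\qquad\psi_1-\psi_2=\delta+O(s_2^{-\beta}).
\end{equation}
Let $S\in[a,2A_\varepsilon/3]$ be the limit of $F(v_n')-F(v_n)$.
By \eqref{eq:deck}, Lemma~\ref{lem:primitive}, \eqref{eq:pairs} and $\beta<1$,
\begin{align*}
\pm2(S-jA_\varepsilon)&=s_1\psi_1-s_2\psi_2+s_3\psi_3-s_4\psi_4+o(1)\\
&=\Delta(\psi_3-h)+\delta(s_2+s_4)+o(1).
\end{align*}
The bounds on $S$ give $|S-jA_\varepsilon|\ge cE$ for a constant $c>0$.
Therefore
\begin{equation}\label{eq:large}
\Delta|\psi_3-h|\ge2cE-o(E).
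\end{equation}

\medskip\noindent(b)
We claim that
\begin{equation}\label{eq:outer}
\Delta|\psi_3|=o(E).
\end{equation}
By \eqref{eq:pairs} and $\Delta\le s_4$, it suffices to show that $\Delta\min\{|\psi_3|,|\psi_4|\}\to0$.
If $s_4<\varepsilon$, this quantity is at most $\varepsilon(|h|+\pi)$.
Otherwise $z_3$ and $z_4$ lie on $\Gamma$, and it is $O(\Delta^{1-\beta}+s_4^{1-\beta})$ by Theorem~\ref{thm:winding} and Lemma~\ref{lem:excursion}(iii).
This proves the claim.

By \eqref{eq:large} and \eqref{eq:outer}, we have $\Delta|h|\ge cE$ for small $\varepsilon$.
In particular, $s_2|h|\ge c$ and $|h|\to\infty$.
Together with \eqref{eq:h} and \eqref{eq:outer}, this yields
\[
\varepsilon=o(s_2),\qquad s_2^{-\beta}=o(|h|),\qquad\delta=o(|h|),\qquad\psi_3=o(|h|).
\]
Thus $z_2$ and $z_4$ lie on $\Gamma$, and \eqref{eq:pairs} gives
\begin{equation}\label{eq:jump}
u(s_2)=h+o(|h|),\qquad u(s_4)=o(|h|).
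\end{equation}

\medskip\noindent(c)
The points $z_2$ and $z_4$ are equidistant from $z_1$, and $|z_1|<\sqrt\varepsilon$.
Hence $|z_4|-|z_2|\le2\sqrt\varepsilon$, and so $s_4-s_2\le5\sqrt{\varepsilon s_2}$ for small $\varepsilon$.
By \eqref{eq:jump} and \eqref{eq:wosc}, one of five equal parts $I$ of $[s_2,s_4]$ satisfies
\[
|I|^2\le\varepsilon s_2,\qquad w(I)\ge|h|/6.
\]

By Theorem~\ref{thm:winding}, there is $x_0\in[s_2/4,s_2/2]$ with $u(x_0)=O(s_2^{-\beta})=o(|h|)$.
Follow $\Gamma$ outward from $t_+(\varepsilon)$ until it first reaches the level $x_0$.
This subarc lies over $J:=[\varepsilon,x_0]$, and along it $\psi$ goes from $h$ to $o(|h|)$.
Hence $w(J)\ge|h|/2$.

Since $|I|^2\le\varepsilon s_2<4\varepsilon(2s_2-x_0)$, Lemma~\ref{lem:transfer} applies to $J$ and $I$.
It gives an interval $K\subset[\frac32s_2,3s_2]$ with $w(K)\ge|h|/6-6\pi$.
On the other hand, $I\subset[s_2,1.1s_2]$.
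So Lemma~\ref{lem:two} and \eqref{eq:wosc} give
\[
\min\{w(I),w(K)\}=O(s_2^{-\beta})=o(|h|).
\]
This is a contradiction.
\end{proof}

\subsection{Examples and applications}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) The function $|z-p|^2$ has bounded variation along $\Gamma$.
By Lemma~\ref{lem:approx}, every compact subarc of $\Gamma\setminus\{p\}$ is Liouville regular.
Apply Theorem~\ref{thm:main} with $P=\Gamma\cap\{p\}$.

\smallskip\noindent(ii) Cover $\Gamma$ by finitely many open arcs as in the statement, and let $P$ be the set of centers of those of the second kind.
Then $N_p(r)\le2$ for $p\in P$ and small $r$.
A compact subarc of $\Gamma\setminus P$ is a finite concatenation of arcs to which (L2) or Lemma~\ref{lem:approx} applies.
It is Liouville regular by (L1).
\end{proof}

\begin{example}
Let $\psi_\pm\colon(0,1]\to\bR$ be any continuous functions with $0<\psi_+-\psi_-<2\pi$.
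The two branches $r\mapsto re^{i\psi_\pm(r)}$, the origin, and an arc of the unit circle form a Jordan curve.
It inscribes a square, by Theorem~\ref{thm:main} with $P=\{0\}$ and Lemma~\ref{lem:approx}.
For $\psi_-(r)=r^{-2}$, the integral of $\lambda$ along a branch diverges.
For $\psi_-(r)=e^{1/r}\sin(1/r)$, it oscillates without bound in both directions.
\end{example}

\begin{remark}\label{rem:limits}
(i) The proof is specific to squares.
Lemma~\ref{lem:two} uses the fact that $\mathcal K$ contains points with $s_1=s_3$ and $s_2/s_1$ arbitrarily small, and step (c) uses the equality of adjacent sides.
We make no claim for other rectangles.

\smallskip\noindent(ii) A very tight spiral whose turns are far from round meets small circles too often to satisfy condition (ii) of Theorem~\ref{thm:main}.
Such singularities are not covered by our method.
\end{remark}

\end{document}
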